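\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\la}{\mathfrak a}
\newcommand{\lc}{\mathfrak c}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\Nsm}{\mathcal N^{\mathrm{sm}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
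\newcommand{\OO}{\mathrm{O}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Spin}{\mathrm{Spin}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Sections of the Hitchin map for real groups]{Higgs bundles for real groups and the existence of sections of the Hitchin map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a strongly reductive real Lie group and $L$ a line bundle on a compact Riemann surface of genus $g\geq2$. Garc\'ia-Prada, Pe\'on-Nieto and Ramanan constructed sections of the Hitchin map for $L$-twisted $G$-Higgs bundles when $\deg L$ is even and at least $2g-2$. We construct sections in every positive degree and in new topological types. For $\deg L\geq g$ we prove that no other topological type admits a section, even a rational one, apart from one exceptional situation for disconnected groups in genus two. On a non-empty moduli space, a section exists exactly when the bundle of smooth loci of the nilpotent cones has a continuous section. We make this condition explicit for all simple real Lie algebras. The bound on the degree is sharp, and the exception does occur.
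\end{abstract}

\maketitle

\section{Introduction}

Let $(G,H,\theta,B)$ be a \textbf{strongly reductive} real Lie group in the sense of \cite[Definition 3.1]{GPR}. Thus $H$ is a maximal compact subgroup, $\theta$ is a Cartan involution with Cartan decomposition $\g=\h\oplus\m$, $B$ is a compatible invariant form, and $G$ acts on $\g^\C$ by inner automorphisms. The last condition is automatic if $G$ is connected.

Fix a compact Riemann surface $X$ of genus $g\geq2$, with canonical bundle $K$, and a line bundle $L$ of degree $\ell>0$. An \textbf{$L$-twisted $G$-Higgs bundle} consists of a holomorphic $H^\C$-bundle $E$ and a section $\phi\in H^0(X,E(\m^\C)\otimes L)$. Its \textbf{topological type} is the smooth bundle $\E$ underlying $E$. Semistability depends on a parameter $\alpha\in i\h$ fixed by $H$, and gives a moduli space $\cM^\alpha_{L,\E}(G)$. Among the parameters that are central in $\g^\C$, only one is compatible with $\E$. It is zero if $G$ is semisimple, and it is the one meant when $\alpha$ is omitted.

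The invariants of $H^\C$ on $\m^\C$ have free homogeneous generators $\chi_1,\dots,\chi_a$ of degrees $m_1\leq\dots\leq m_a$, where $a$ is the real rank. The map $\chi=(\chi_1,\dots,\chi_a)$ induces the \textbf{Hitchin map}
\[
h_L:\cM_{L,\E}(G)\longrightarrow B_L(G)=\bigoplus_{i=1}^aH^0(X,L^{m_i}).
\]
Hitchin \cite{Hit} constructed a section for complex and split groups and $L=K$. Using the work of Kostant and Rallis \cite{KR}, Garc\'ia-Prada, Pe\'on-Nieto and Ramanan \cite{GPR} extended the construction to strongly reductive groups. Their Hitchin--Kostant--Rallis (HKR) sections require $\ell\geq2g-2$ and a square root of $L$. After passing to the adjoint group they all have the same topological type $\E_0$, the one induced from $L$ by a principal three dimensional subalgebra.

We determine all the topological types for which $h_L$ has a section. Let
\[
\Nsm=\{u\in\m^\C:\chi(u)=0,\ d\chi_u\text{ is surjective}\}
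\]
be the smooth locus of the nilpotent cone. It is stable under $H^\C\times\C^\times$, so it defines a fibre bundle $\E(\Nsm)\otimes L$ over $X$.

\begin{main}
Let $G$ be strongly reductive, let $\E$ be a smooth $H^\C$-bundle on $X$, and let $\ell\geq g$. If $g=2$ and $L^2\cong K^2$, assume that $G$ acts through $\PSL(2,\R)$ on each ideal of $\g$ isomorphic to $\lsl(2,\R)$, as it does when $G$ is connected. The following are equivalent.
\begin{enumerate}
\item[1.] The map $h_L:\cM_{L,\E}(G)\to B_L(G)$ has an algebraic section.
\item[2.] It has a rational section.
\item[3.] It has a holomorphic section over a neighbourhood of $0$.
\item[4.] The space $\cM_{L,\E}(G)$ is non-empty and $\E(\Nsm)\otimes L$ has a continuous section.
\item[5.] For each simple ideal of $\g$, the bundle induced by $\E$ for its adjoint group satisfies the condition in Table \ref{tab}.
\end{enumerate}
For every $\ell>0$, and without the assumption in genus two, conditions 4 and 5 are equivalent and imply 1. If no simple ideal is isomorphic to some $\su(p,p+1)$, the resulting section is given by Higgs fields that are everywhere regular.
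\end{main}

\begin{table}[ht]
\caption{Topological types with a section. Here $\tau$ is the Toledo invariant and $V$ is the summand of rank $p$; see Section \ref{s:adm}.}\label{tab}
\small
\begin{tabular}{|l|l|}
\hline
$\g$ & Condition on $\E$\\ \hline
complex, split, $\su(p,p)$, $\so(p,p+2)$, $\lie e_{6(2)}$ & $\E\cong\E_0$\\ \hline
$\su(p,q)$, $p<q$ & $p\mid\deg V$ and $|\tau|\leq p\ell$\\ \hline
$\so(p,q)$, $q\geq p+3$ & $\E$ and $\E_0$ induce the same $\mathrm{PO}(p)$-bundle\\ \hline
$\so^*(4p)$, $\lie e_{7(-25)}$ & $\E$ reduces to $H^0$ and $|\tau|=a\ell$\\ \hline
$\so^*(4p+2)$, $\lie e_{6(-14)}$ & $|\tau|\leq a\ell$\\ \hline
$\lie e_{7(-5)}$, $\lie e_{8(-24)}$ & the induced $\SO(3)$-bundle is trivial\\ \hline
compact, $\su^*(2p)$, $\lsp(p,q)$, $\lie e_{6(-26)}$, $\lie f_{4(-20)}$ & none\\ \hline
\end{tabular}
\end{table}

The range $\ell\geq g$ contains that of \cite{GPR}, and no square root of $L$ is assumed. To give one example, the HKR section for $\SU(p,q)$ with $p<q$ has Toledo invariant zero, whereas a section exists exactly when $\tau$ is a multiple of $2p$ in the Milnor--Wood range.

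Sections \ref{s:lie} and \ref{s:higgs} contain the Lie theory and the reduction to simple groups. The sections are constructed in Section \ref{s:constr}. Theorem \ref{t:twist} there recovers the HKR sections, extends them to all positive degrees, and gives sections in the stable locus for many groups that are not quasi-split. In Section \ref{s:top} we prove that no other types occur. We also show that the equivalence fails for $\ell=g-1$, for $\PGL(2,\R)$ in genus two, and for general $\alpha$. We do not give a criterion in those cases.

The closest earlier results on the converse concern complex groups. Woolf \cite{Wo} found all rational sections for $\mathrm{GL}(r,\C)$ when $\ell\geq2g-2$, leaving aside $L=K$ with $g=r=2$. As in his work, a codimension two estimate in a linear system is essential here. Baraglia and Schaposnik \cite{BS} computed the obstruction to a section in rank two. For real groups, the regular part of the Hitchin fibration is described in \cite{GP,HM,Fr}. Twisting by a bundle for the centraliser of an $\lsl_2$-triple comes from Collier--Sanders \cite{CS} and the Cayley correspondence \cite{BCGGO}. Extensions relating $\mathrm U(p,q)$- and $\mathrm U(p,p)$-Higgs bundles are studied by Fr\"uh and Pe\'on-Nieto \cite{FP}. The use of rescaling to propagate stability is Hitchin's \cite{Hit}.

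\section{Reductive Lie algebras and the Kostant--Rallis section}\label{s:lie}

\subsection{The Kostant--Rallis section}\label{s:KR}
The following facts are in \cite{KR}; see \cite[\S4]{GPR} for strongly reductive groups. Let $\la\subset\m$ be a maximal abelian subspace, with restricted Weyl group $W$. Restriction gives $\C[\m^\C]^{H^\C}\cong\C[\la^\C]^W$. Two elements of $\m^\C$ have the same image under $\chi$ if and only if their semisimple parts are conjugate. We let $\C^\times$ act on $\C^a$ and on $B_L(G)$ with weights $m_1,\dots,m_a$, and write the action as $t\cdot b$.

An element of $\m^\C$ is \textbf{regular} if its orbit has maximal dimension. If $[\g,\g]$ is not compact, there is a \textbf{principal normal triple}: regular nilpotent elements $e,f\in\m^\C$ and an element $x\in i\h$ with
\[
[x,e]=e,\qquad[x,f]=-f,\qquad[e,f]=x,\qquad e=\bar f,
\]
where the bar is conjugation with respect to $\g$. It is a principal triple of the complexified maximal split subalgebra. The affine space $f+\lc_{\m^\C}(e)$ consists of regular elements, meets every regular orbit of $\Int(\g^\C)^\theta$, and is mapped isomorphically onto $\C^a$ by $\chi$. Let $\kappa$ be the inverse map. It follows that regular nilpotent elements lie in $\Nsm$.

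Let $N$ be the group of those $n\in H^\C$ for which $\Ad(n)e=\nu(n)e$ and $\Ad(n)f=\nu(n)^{-1}f$ for some scalar $\nu(n)$. Since $e=\bar f$, it is the complexification of $N\cap H$. The kernel $C$ of $\nu$ is the centraliser of the triple, and we write $\lc$ for its Lie algebra. The map $\nu(n)\Ad(n)$ preserves the image of $\kappa$, and $\chi$ is $H^\C$-invariant. Hence
\begin{equation}\label{e:equiv}
\nu(n)\Ad(n)\kappa(b)=\kappa(\nu(n)\cdot b),\qquad n\in N.
\end{equation}
If $\g$ is semisimple, $\lc$ is the whole centraliser of the triple in $\g^\C$, because $x$ acts on $\lc_{\m^\C}(e)$ with eigenvalues $m_i-1>0$. If $\g$ is quasi-split, $f$ is regular in $\g^\C$, so $\lc\subset\z(\g^\C)$.

\subsection{Simple Lie algebras}
Let $\g$ be simple. Its \textbf{adjoint group} will mean the possibly disconnected group $G=\mathrm{Aut}(\g)\cap\Int(\g^\C)$, for which $H^\C=\Int(\g^\C)^\theta$. We write $H^0$ for the identity component of $H$. We use the classification of real forms \cite{Kn}, the list of maximal split subalgebras \cite[Table 1]{GPR}, and the centralisers of $\lsl_2$-triples in classical groups \cite[Chapter 6]{CM}.

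For the rest of Section \ref{s:lie}, $G$ is a non-compact simple adjoint group. Then $x$ has integral eigenvalues and defines a cocharacter $t\mapsto t^x$ of $H^\C$, so $N=\C^\times\times C$. The top degree $m=m_a$ is the Coxeter number of $W$, and it occurs only once among the $m_i$.

\begin{defi}
We call $\g$ \textbf{rigid} if it is quasi-split and is not $\su(p,p+1)$. These are the algebras in the first row of Table \ref{tab}. An element $u\in\m^\C$ is \textbf{cyclic} if $\chi_1(u)=\dots=\chi_{a-1}(u)=0\neq\chi_a(u)$.
\end{defi}

\begin{lm}\label{l:lie}
\begin{enumerate}
\item[1.] A cyclic element commutes with no non-zero nilpotent element of $\m^\C$. If $\g$ is rigid, its centraliser in $\Int(\g^\C)$ is a torus.
\item[2.] Let $\g$ be rigid, and let $u\in\m^\C$ be nilpotent with $(d\chi_a)_u\neq0$. Then $u$ is $H^\C$-conjugate to $f$, and its stabiliser in $H^\C$ is unipotent.
\end{enumerate}
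\end{lm}

\begin{proof}
1. A Coxeter element of $W$ has an eigenvector $u_0\in\la^\C$ with eigenvalue $e^{2\pi i/m}$ that lies on no root hyperplane \cite{Ko}. Invariants of degree less than $m$ vanish on $u_0$, so $u_0$ is cyclic. Its centraliser in $\m^\C$ is $\la^\C$. By the Jordan decomposition, every cyclic element is therefore conjugate to a multiple of $u_0$. In the quasi-split case $u_0$ is regular semisimple in $\g^\C$.

2. For rigid $\g$, the number $m$ is also the Coxeter number of each simple factor of $\g^\C$. This is clear for complex and split algebras, and in the other three cases both numbers equal $2p$, $2p$ and $12$.

Since $m\geq2$ we have $u\neq0$. Complete $u$ to an $\lsl_2$-triple with semisimple element $y\in\h^\C$, normalised by $[y,u]=-u$. The linear map $e^s\Ad(e^{sy})$ fixes $u$ and multiplies $\chi_a$ by $e^{ms}$. As $(d\chi_a)_u\neq0$, it follows that $m-1$ is an eigenvalue of $\mathrm{ad}\,y$. If $\g^\C$ has two simple factors, this eigenvalue occurs in both, since $\theta$ exchanges them and fixes $y$.

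For a suitable system of simple roots, their values on $y$ lie in $\{0,\frac12,1\}$ \cite[Chapter 3]{CM}. The highest root has height $m-1$ and involves every simple root, so all these values are $1$. Thus $u$ is a regular nilpotent element of $\g^\C$, and its centraliser in $\Int(\g^\C)$ is unipotent. An $H^\C$-orbit in $\m^\C$ has half the dimension of the adjoint orbit containing it \cite{KR}. So $u$ is regular in $\m^\C$, and hence conjugate to $f$.
\end{proof}

\subsection{Covariants}
All the obstructions to a section will come from rigid algebras, through the following maps.

\begin{defi}
A \textbf{covariant} of degree $n$ for $G$ consists of a rigid adjoint group $G'$ whose top degree is $m'=m/n$, a surjective homomorphism $\psi:H^\C\to H'^\C$, and a $\psi$-equivariant polynomial map $\Psi:\m^\C\to\m'^\C$, homogeneous of degree $n$, that takes cyclic elements to cyclic elements.
\end{defi}

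Comparing degrees and rescaling $\chi'_{a'}$, we then have
\begin{equation}\label{e:cov}
\chi'_i\circ\Psi=R_i(\chi_1,\dots,\chi_{a-1})\quad(i<a'),\qquad
\chi'_{a'}\circ\Psi=\chi_a+R(\chi_1,\dots,\chi_{a-1}).
\end{equation}
Here the $R_i$ are polynomials without constant term, and $R$ has no constant or linear term.

\begin{prop}\label{p:cov}
There are covariants in the following cases.
\begin{enumerate}
\item[1.] $\g$ rigid, with $G'=G$ and $n=1$.
\item[2.] $\su(p,q)$ for $2\leq p<q$, with $G'=\PSL(p,\C)$ and $n=2$.
\item[3.] $\so(p,q)$ for $2\leq p\leq q-3$, with $G'=\PGL(p,\R)$ and $n=2$.
\item[4.] $\so^*(4p)$ and $\lie e_{7(-25)}$, with $G'=\PGL(2,\R)$ and $n=a$.
\item[5.] $\lie e_{7(-5)}$ and $\lie e_{8(-24)}$, with $G'=\PGL(3,\R)$ and $n=4$.
\end{enumerate}
\end{prop}

\begin{proof}
In case 1 take the identity. In case 2 an element of $\m^\C$ is a pair of maps $\beta:\C^q\to\C^p$ and $\gamma:\C^p\to\C^q$. In case 3 it is such a pair with $\gamma={}^t\beta$. The $\chi_i$ can be taken to be the coefficients of the characteristic polynomial of $\beta\gamma$. Let $\Psi$ be the traceless part of $\beta\gamma$, and let $\psi$ be the projection to $\PGL(p,\C)$ or $\mathrm{PO}(p,\C)$.

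The algebras in case 4 are Hermitian of tube type. We have $\m^\C=\m^+\oplus\m^-$, and $\m^\pm$ carries a determinant $\det_\pm$ of degree $a$. On the identity component of $H^\C$, $\det_+$ transforms by the Toledo character and $\det_-$ by its inverse \cite[\S2.4]{BGR}. The other component exchanges $\m^+$ and $\m^-$. In the usual coordinates on $\la^\C$ the product $\det_+\det_-$ is a non-zero multiple of $t_1^2\cdots t_a^2$, so it can be taken as $\chi_a$. Put $\Psi=(\det_+,\det_-)$. It is equivariant for a homomorphism onto $H'^\C=\OO(2,\C)$.

In case 5, $H^\C$ is a quotient of $\SL(2,\C)\times H_1$ and $\m^\C=\C^2\otimes\mathcal V$. Here $\mathcal V$ is a half-spin representation of $H_1=\Spin(12,\C)$, or the $56$-dimensional representation of $H_1=E_7$. It is symplectic, and its ring of invariants is generated by an irreducible quartic $I$ \cite{SK}. For $u=\epsilon_1\otimes v_1+\epsilon_2\otimes v_2$, let $\Psi(u)$ be the binary quartic $I(sv_1+tv_2)$; compare \cite{BH}. Binary quartics form the isotropy representation of $\PGL(3,\R)$, and $m=12$, $m'=3$.

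Let $u$ be cyclic. The quadratic invariant of $\Psi(u)$ has degree $8$ in $u$, so it vanishes. It therefore suffices to show that the discriminant of $\Psi(u)$ is non-zero. Otherwise we can choose the basis $\epsilon_1,\epsilon_2$ so that $I(v_1)=dI_{v_1}(v_2)=0$. We claim that
\[
\mathcal V'=\mathrm{Lie}(H_1)v_1+\C v_1+\C v_2
\]
is a proper subspace of $\mathcal V$. It lies in the kernel of $dI_{v_1}$. If $dI_{v_1}=0$, then $v_1$ lies in the singular locus of $I=0$, an invariant cone of codimension at least two in $\mathcal V$. In that case the first two summands span a subspace of codimension at least two. This proves the claim.

Let $w\neq0$ be symplectically orthogonal to $\mathcal V'$. Then $\epsilon_2\otimes w$ is $B$-orthogonal to $[\h^\C,u]\subset\epsilon_1\otimes\mathcal V'+\epsilon_2\otimes\mathcal V$, so it commutes with $u$. It is nilpotent, since $\SL(2,\C)$ contracts it to zero. This contradicts Lemma \ref{l:lie}.
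\end{proof}

From now on, the covariant of $G$ means the one just constructed. For the remaining simple algebras we say that $G$ has no covariant.

\section{$G$-Higgs bundles}\label{s:higgs}

\subsection{Basic theory}\label{s:basic}
We follow \cite{GGM} and \cite[\S5]{GPR}. For $s\in i\h$, let $P_s\subset H^\C$ and $\m_s\subset\m^\C$ consist of the elements that stay bounded under $\Ad(e^{ts})$ as $t\to+\infty$. A Higgs bundle is \textbf{$\alpha$-semistable} if
\[
\deg E(s,\sigma)\geq B(\alpha,s)
\]
for all $s$ and all holomorphic reductions $\sigma$ to $P_s$ such that $\phi$ takes values in $E_\sigma(\m_s)\otimes L$. It is \textbf{$\alpha$-stable} if, in addition, equality implies $s\in\z(\g^\C)$. The default parameter is the element of $i(\z(\g)\cap\h)$ that gives equality for all $s$ in this space.

Given a reduction of $E$ to $H$, with Chern curvature $\Theta$, the pair $(s,\sigma)$ defines a section $s_\sigma$ of the bundle with fibre $i\h$, pointwise conjugate to $s$. Degrees are normalised so that the Chern--Weil formula gives
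\begin{equation}\label{e:CW}
\deg E(s,\sigma)\geq\int_XB\bigl(\tfrac{i}{2\pi}\Theta,s_\sigma\bigr),
\end{equation}
with equality only if $s_\sigma$ is parallel. The difference is the contribution of the second fundamental form.

We use the following standard facts; see \cite{GGM}, \cite[\S2.8]{Sch} and \cite[\S6]{BCGGO}.
\begin{enumerate}
\item[(M1)] Semistability and stability are open in families.
\item[(M2)] The moduli space is a good moduli space for the stack of semistable Higgs bundles. So, over any subscheme of $B_L(G)$, every morphism from this stack to an algebraic space factors through the moduli space \cite[Theorem 6.6]{Al}.
\item[(M3)] For a simple adjoint group or its identity component, $h_L$ is proper \cite[Proposition 6.9]{BCGGO}.
\item[(M4)] Extension along an inclusion of semisimple groups preserves semistability.
\item[(M5)] Suppose that a Higgs bundle for a classical adjoint group is the projectivisation of a Higgs vector bundle $(\cA,\phi)$ in the standard representation. It is semistable if $(\cA,\phi)$ is slope semistable. If $\cA=\bigoplus\cA_i$ is a \textbf{chain}, meaning that $\phi(\cA_i)\subset\cA_{i+1}\otimes L$, it suffices to test graded invariant subbundles.
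\end{enumerate}
The last assertion follows from the uniqueness of the maximal destabilising subbundle.

\begin{defi}
A \textbf{sectional family} of type $\E$ is an algebraic family $(E_b,\phi_b)$, $b\in B_L(G)$, of semistable Higgs bundles of type $\E$ such that $\chi(\phi_b)=b$ and $\phi_0$ takes values in $\Nsm$. It is \textbf{regular} if every $\phi_b$ is everywhere regular.
\end{defi}

A sectional family gives conditions 1 and 4 of the Main Theorem. Call a family over $B_L(G)$ \textbf{homogeneous} if $(E_{t\cdot b},\phi_{t\cdot b})\cong(E_b,t\phi_b)$ for all $t\in\C^\times$. Being semistable, stable or everywhere regular is an open condition, unchanged by rescaling $\phi$. In a homogeneous family, each of these properties therefore holds for all $b$ once it holds for $b=0$.

\subsection{Admissible topological types}\label{s:adm}
Let $G$ be a simple adjoint group. If it is non-compact, let $\E_0=\E_0(L)$ be the bundle induced from $L$ by $t\mapsto t^x$. Bundles with a reduction to $H^0$ are classified by $\pi_1(H)$. In this sense $\E_0$ has class $\ell[x]$, where brackets denote the class of a cocharacter.

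The Hermitian algebras for which we need the Toledo invariant are simply laced. Normalise the invariant form so that roots have squared length $2$, and let $\zeta\in i\z(\h)$ act by $\pm1$ on $\m^\pm$. The \textbf{Toledo invariant} of $d\in\pi_1(H)$ is $\tau=2\langle\zeta,d\rangle$. Semistable Higgs bundles satisfy the Milnor--Wood inequality $|\tau|\leq a\ell$; see \cite{BGR}, and \cite[\S5.2]{GPR} for the twisted statement. A $\PU(p,q)$-bundle is given by a sum $V\oplus W$ of ranks $p$ and $q$, up to tensoring by a line bundle, and
\[
\tau=2p\bigl(\mu(V)-\mu(V\oplus W)\bigr),
\]
where $\mu$ is the slope.

\begin{defi}
The type $\E$ is \textbf{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] If $G$ has a covariant, then $\psi_*\E\cong\E'_0(L^n)$.
\item[(A2)] If $\g$ is $\su(p,q)$ with $p<q$, $\so^*(4p+2)$ or $\lie e_{6(-14)}$, then $|\tau|\leq a\ell$.
\end{enumerate}
\end{defi}

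\begin{lm}\label{l:top}
Suppose that $\E(\m^\C)\otimes L$ has a continuous section $\phi$ whose values are nilpotent and are not critical points of $\chi_a$. Then $\E$ satisfies \textup{(A1)}.
\end{lm}

\begin{proof}
By \eqref{e:cov}, the section $\Psi(\phi)$ of $\psi_*\E(\m'^\C)\otimes L^n$ has the same property. So we may assume that $\g$ is rigid. By Lemma \ref{l:lie}, $\phi$ takes values in the orbit of $f$. The frames of $\E$ and $L$ in which $\phi$ equals $f$ form a reduction to the stabiliser of $f$ in $H^\C\times\C^\times$. This stabiliser is the semidirect product of $\{(t^x,t)\}$ with a unipotent group. Unipotent groups are contractible, so there is a further continuous reduction to $\{(t^x,t)\}$. Thus $\E\cong\E_0(L)$.
\end{proof}

In particular $\E_0$ satisfies (A1), so (A1) can be written $\psi_*\E\cong\psi_*\E_0$. Admissibility is the condition in Table \ref{tab}. Indeed, in case 2 of Proposition \ref{p:cov}, $\E'_0(L^2)$ is the projectivisation of $\bigoplus_{i=0}^{p-1}L^{-2i}$, whose degree is divisible by $p$. In case 4, $\E'_0(L^a)$ is the orthogonal bundle $L^a\oplus L^{-a}$. In case 5, $\E'_0(L^4)$ is trivial because $\pi_1(\SO(3))=\Z/2$.

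\subsection{Reduction to simple groups}
Let $G$ be strongly reductive, with $\g=\z(\g)\oplus\bigoplus\g_j$ and $\g_j$ simple. It acts trivially on $\z(\g)$ and maps to the adjoint group $G_j$ of each $\g_j$. A Higgs bundle $(E,\phi)$ of type $\E$ thus induces $G_j$-Higgs bundles $(E_j,\phi_j)$ of types $\E_j$. Moreover
\[
B_L(G)=H^0\bigl(X,(\z(\g)\cap\m)^\C\otimes L\bigr)\times\prod B_L(G_j),\qquad\Nsm=\prod\Nsm_j.
\]

\begin{prop}\label{p:red}
\begin{enumerate}
\item[1.] The pair $(E,\phi)$ is semistable if and only if each $(E_j,\phi_j)$ is. One may replace $G_j$ by its identity component if this contains the image of $G$.
\item[2.] If each $\E_j$ has a sectional family, so does $\E$. If these families are regular, so is the one for $\E$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Decompose $s=s_0+\sum s_j$ with $s_0$ central in $\g^\C$. Since $X$ is connected, pairs $(s,\sigma)$ for $E$ correspond, up to conjugation, to an element $s_0$ together with pairs $(s_j,\sigma_j)$ for the $E_j$. The condition on $\phi$ splits accordingly. The degree is additive, and the contribution of $s_0$ is $B(\alpha,s)$ by the choice of $\alpha$.

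2. The identity component $Z^0$ of the kernel of $H\to\prod H_j$ is a central torus of $H$. Determinants of suitable representations of $H$ give a homomorphism from $H$ to a torus $T$ that restricts to an isogeny $Z^0\to T$. Then $H^\C\to T^\C\times\prod H_j^\C$ has finite kernel and open image.

The given families, together with any holomorphic structure on $\E(T^\C)$, define an algebraic bundle $\mathcal E$ for this product over $X\times B_L(G)$. As $B_L(G)$ is contractible, $\mathcal E$ is topologically induced from $\E\times B_L(G)$. So $\E\times B_L(G)$ is a finite covering of a union of components of $\mathcal E$. By the Riemann existence theorem, this covering and the action of $H^\C$ on it are algebraic. Take as Higgs field the sum of the given fields and the central component of $b$. Semistability follows from part 1, and the other properties can be checked on each factor.
\end{proof}

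\section{Construction of the sections}\label{s:constr}

Throughout this section $\ell$ is any positive integer.

\subsection{Twisting by the centraliser}
Fix an area form $\mathrm{vol}$ of total area $1$. Let $\lambda\in i\,\mathrm{Lie}(N\cap H)$ be fixed by $N$. We call a holomorphic $N$-bundle \textbf{polystable of slope $\lambda$} if it has a reduction to $N\cap H$ whose Chern curvature satisfies $\frac i{2\pi}\Theta=\lambda\,\mathrm{vol}$. For connected groups this is the usual notion \cite{Ra}.

\begin{thm}\label{t:twist}
Let $G$ be strongly reductive, with $[\g,\g]$ non-compact. Let $P$ be a polystable $N$-bundle of slope $\lambda$ with $\nu_*P\cong L$, and suppose that $\lambda-\alpha=cx$ with $c\geq0$. Then
\[
b\longmapsto\bigl(P(H^\C),\kappa(b)\bigr)
\]
is a homogeneous family of $\alpha$-semistable Higgs bundles with everywhere regular Higgs field, and it defines a section of the Hitchin map. Its members are $\alpha$-stable if $c>0$ and $H^0(X,P(\lc))=\z(\g^\C)\cap\h^\C$. The last equality always holds if $\g$ is quasi-split.
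\end{thm}

\begin{proof}
Put $E=P(H^\C)$. By \eqref{e:equiv}, applying $\kappa$ to $b$ in local trivialisations of $P$ gives a global Higgs field $\phi_b$. It is everywhere regular, and $\chi(\phi_b)=b$. The elements $\exp(tx)$ are central in $N$, so they define automorphisms of $P$. By \eqref{e:equiv} these make the family homogeneous. It remains to treat $b=0$.

Let $(s,\sigma)$ be compatible with $\phi_0$. In a unitary frame of $P$, $\phi_0$ is a non-zero multiple of $f$. So the decomposition $f=\sum f_r$ into eigenvectors of $\mathrm{ad}\,s_\sigma$ involves only eigenvalues $r\leq0$. It is orthogonal for the Hermitian product $B(\bar u,v)$, and therefore
\[
B(x,s_\sigma)=B([e,f],s_\sigma)=-B(\bar f,[s_\sigma,f])=-\sum r\,|f_r|^2\geq0.
\]
Now \eqref{e:CW} gives
\[
\deg E(s,\sigma)-B(\alpha,s)\geq c\int_XB(x,s_\sigma)\,\mathrm{vol}\geq0.
\]
If $c>0$ and the left side vanishes, then $s_\sigma$ is parallel and commutes with $f$. It also commutes with $e=\bar f$, so it is a holomorphic section of $P(\lc)$. This gives the assertion on stability. In the quasi-split case $P(\lc)$ is the trivial bundle with fibre $\z(\g^\C)\cap\h^\C$.
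\end{proof}

\begin{rmk}\label{r:flat}
If $2x$ is a cocharacter of $H^\C$, a square root of $L$ induces a bundle $P$ of slope $\ell x$. This gives the HKR sections of \cite{GPR}.

For a simple adjoint group we may take $P=L\times P_C$, where $P_C$ is any flat unitary $C$-bundle. A connected semisimple group $C_1\subset C$ has flat unitary bundles, even stable ones, of every topological type \cite{Ra}. So every class in $\ell[x]+\mathrm{im}\,\pi_1(C_1)$ has a regular sectional family. If $\lc$ is semisimple, a stable bundle for the identity component of $C$ gives a section in the stable locus, whether or not $\g$ is quasi-split.
\end{rmk}

\subsection{Twisting by extensions}
When $\lc$ has a centre, some topological types of $C$-bundles carry no flat connection. We reach the corresponding types by using non-split extensions.

\begin{lm}\label{l:ext}
For $r\geq2$ and $d\geq0$ there is an exact sequence $0\to\cO\to F\to F_0\to0$ in which $F$ and $F_0$ are semistable vector bundles, and $F$ has rank $r$ and degree $d$.
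\end{lm}

\begin{proof}
Allow $F_0$ to be any coherent sheaf of rank $r-1$ and degree $d$. These sheaves form a smooth connected stack, and their extensions by $\cO$ form a vector bundle stack over it \cite[\S3]{GHS}. So the stack of extensions is irreducible. The two conditions, that $F$ and that $F_0$ be a semistable vector bundle, are open. It is enough to satisfy each separately.

This is clear for $F_0$. For $F$, take a connected unramified cyclic covering $\pi:Y\to X$ of degree $r$ and an effective divisor $\Delta$ of degree $d$ on $Y$. The bundle $\pi_*\cO(\Delta)$ has degree $d$ and a non-zero section. It is semistable, since its pull-back is a sum of line bundles of the same degree.
\end{proof}

\begin{lm}\label{l:twist}
Let $G$ be a non-compact simple adjoint group and $z$ a cocharacter of $C$. Let $v\in\h^\C$ satisfy
\[
[v,f]=0,\qquad[x,v]=-rv,\qquad[z,v]=-v.
\]
Let $M$ be a line bundle, let $l_{ij}$ and $u_{ij}$ be transition functions for $L$ and $M$, and let $\xi_{ij}$ be a cocycle for an extension $0\to\cO\to F\to L^rM\to0$. Then the Higgs bundle with transition functions $\exp(\xi_{ij}v)\,l_{ij}^x\,u_{ij}^z$ and Higgs field $f$ has class $\ell[x]+\deg M\,[z]$. If it is semistable, it is the member at $b=0$ of a regular sectional family.
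\end{lm}

\begin{proof}
The class is found by deforming $\xi$ to zero. Let $T\subset N$ be the torus generated by $x$ and $z$, and let $\eta$ be the character by which it acts on $v$. The centralisers $\lc_{\h^\C}(\kappa(b))$, $b\in\C^a$, have constant dimension, so they form a $T$-equivariant vector bundle on $\C^a$. Evaluation at $0$ maps its global sections onto $\lc_{\h^\C}(f)$. By complete reducibility, $v$ lifts to a polynomial section $v(b)$ with
\begin{equation}\label{e:v}
\Ad(t)v(b)=\eta(t)\,v(\nu(t)\cdot b),\qquad t\in T.
\end{equation}
In particular $[z,v(b)]=-v(b)$, so $v(b)$ is nilpotent.

Now let $b\in B_L(G)$ have local expressions $b^{(i)}=l_{ij}\cdot b^{(j)}$. Put
\[
t_{ij}=l_{ij}^x\,u_{ij}^z,\qquad g_{ij}=\exp\bigl(\xi_{ij}\,v(b^{(i)})\bigr)\,t_{ij}.
\]
We have $\xi_{ik}=\xi_{ij}+\eta(t_{ij})\xi_{jk}$, so \eqref{e:v} gives $g_{ij}g_{jk}=g_{ik}$. This defines bundles $E_b$ that depend algebraically on $b$. Since $v(b^{(i)})$ commutes with $\kappa(b^{(i)})$, equation \eqref{e:equiv} gives $l_{ij}\Ad(g_{ij})\kappa(b^{(j)})=\kappa(b^{(i)})$. So the $\kappa(b^{(i)})$ glue to an everywhere regular Higgs field with invariants $b$.

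For $c\in\C^\times$, the element $c^{\,x-rz}\in T$ has $\eta=1$ and $\nu=c$. Conjugation by it shows that the family is homogeneous. Semistability therefore spreads from $b=0$.
\end{proof}

\begin{prop}\label{p:chains}
For the adjoint group of $\g$, the following classes in $\pi_1(H)$ have regular sectional families.
\begin{enumerate}
\item[1.] Both classes, if $\g=\lsp(p,p)$.
\item[2.] All classes with $|\tau|\leq p\ell$, if $\g=\so^*(4p+2)$.
\item[3.] The classes in $\ell[x]+\mathrm{im}\,\pi_1(\SO(p+3))$, if $\g=\so(p,p+3)$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat 1 and 2 together, with $k=2p-1$ and $k=2p$ respectively. Give $\C^{2k+2}$ a basis $u_0,\dots,u_k,w_1,\dots,w_{k+1}$. Take the $(-1)^k$-symmetric form whose only non-zero pairings, up to symmetry, are $\langle u_i,w_{k+1-i}\rangle=(-1)^i$. The involution $\theta$ is given by the parity of the index. With the convention that vectors out of range are zero, set
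\begin{align*}
fu_i&=u_{i+1},&xu_i&=(\tfrac k2-i)u_i,&zu_i&=-\tfrac12u_i,&vu_i&=0,\\
fw_i&=w_{i+1},&xw_i&=(\tfrac k2-i+1)w_i,&zw_i&=\tfrac12w_i,&vw_i&=u_i.
\end{align*}
These operators are skew. The element $f$ has Jordan type $(k+1,k+1)$, which is that of a regular nilpotent element of $\m^\C$. So $x$ and $f$ are conjugate to those of Section \ref{s:KR}, and Lemma \ref{l:twist} applies with $r=1$.

Let $0\leq j\leq k\ell$. By Lemma \ref{l:ext} there is a semistable extension $0\to\cO\to F\to LM\to0$ with $\deg M=j$. The resulting Higgs bundle is the projectivisation of the chain
\[
\cO\longrightarrow FL^{-1}\longrightarrow\cdots\longrightarrow FL^{-k}\longrightarrow ML^{-k},
\]
whose maps are the inclusion, identities and the projection. Its slope is $\mu=(j-k\ell)/2\leq0$. Write $\deg'=\deg-\mu\rk$.

A graded invariant subbundle has middle terms $F_iL^{-i}$ with $F_1\subset\dots\subset F_k\subset F$. Since $F$ is semistable and the ranks are non-decreasing,
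\[
\sum_{i=1}^k\deg'(F_iL^{-i})\leq\frac\ell2\sum_{i=1}^k(k+1-2i)\rk F_i\leq0.
\]
The first and last terms of the chain have $\deg'$ equal to $-\mu$ and $\mu$. So the subbundle has $\deg'\leq0$, unless it contains the first term and not the last. In that case all the $F_i$ equal $\cO$, and its slope is $-k\ell/2\leq\mu$. Hence the chain is semistable.

For $\lsp(p,p)$ we have $H^0=(\Sp(p)\times\Sp(p))/\{\pm1\}$ and $\exp(2\pi iz)=-1$. So $[z]$ generates $\pi_1(H)=\Z/2$, and $j=0,1$ give both classes. For $\so^*(4p+2)$ we have $H=\mathrm U(2p+1)/\{\pm1\}$, and $\tau$ identifies $\pi_1(H)$ with $\frac12\Z$. It is equal to $\deg'$ of the even part of the chain, which is $-\mu-p\ell=-j/2$. This gives all classes with $-p\ell\leq\tau\leq0$. Exchanging the even and odd parts gives the others.

For 3, take the basis $u_0,\dots,u_{2p},w_+,w_-$ with the symmetric form $\langle u_i,u_{2p-i}\rangle=(-1)^i$, $\langle w_+,w_-\rangle=1$. The $u_i$ with $i$ odd span the summand $\C^p$. Set
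\[
fu_i=u_{i+1},\quad xu_i=(p-i)u_i,\quad zw_\pm=\pm w_\pm,\quad vw_+=u_{2p},\quad vu_0=-w_-,
\]
all other values being zero. Then $f$ is principal in $\so(p,p+1)^\C$, and Lemma \ref{l:twist} applies with $r=p$. The class $[z]$ generates the image of $\pi_1(\SO(p+3))$.

Take a semistable extension $0\to L^{-p}\to Q\to M\to0$ with $\deg M\in\{0,1\}$, so that $\deg Q\leq0$. The Higgs bundle is the chain of degree zero
\[
Q^*\longrightarrow L^{p-1}\longrightarrow\cdots\longrightarrow L^{1-p}\longrightarrow Q.
\]
A graded invariant subbundle consists of $Q_1\subset Q^*$, a final segment of the line bundles, and $Q_2\subset Q$. If $Q_1$ lies in the kernel $M^{-1}$ of the first map, all three parts have degree at most zero. Otherwise the segment is complete, so has degree zero, and $Q_2$ is $L^{-p}$ or $Q$. Then $\deg Q_2\leq\deg Q$, while $\deg Q_1\leq\deg Q^*$ by semistability. So the chain is semistable.
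\end{proof}

\subsection{The algebras $\su(p,q)$ and $\lie e_{6(-14)}$}

\begin{prop}\label{p:su}
Let $p<q$. Every admissible type for $\PU(p,q)$ has a sectional family, which is regular if $q\geq p+2$.
\end{prop}

\begin{proof}
Since $p$ divides $\deg V$, we may normalise $\deg V=-p(p-1)\ell$. By duality we may assume $0\leq\tau\leq p\ell$. For $\mu=\mu(V\oplus W)$ this says
\begin{equation}\label{e:mu}
-(p-\tfrac12)\ell\leq\mu\leq-(p-1)\ell.
\end{equation}
Let $\cA=\bigoplus_{i=0}^{2p-1}L^{-i}$, with the companion Higgs field of $y^{2p}+b_1y^{2p-2}+\dots+b_p$. Let $V$ be the sum of the terms with $i$ even. Let $W$ be the sum of the other terms and of a bundle $Q$ of rank $r=q-p$, whose degree $k$ is fixed by $\deg\cA+k=(2p+r)\mu$. We have $\mu(\cA)=-(p-\frac12)\ell$ and $\deg\cA+\ell=-(2p+1)(p-1)\ell$. So \eqref{e:mu} gives
\[
\mu(\cA)\leq\mu\leq k/r,\qquad k-\ell\leq(r-1)\mu\leq0.
\]

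In particular $r\ell-k\geq0$. Choose $\cO\to F$ with $F$ of rank $r$ and degree $r\ell-k$. If $r\geq2$ take it from Lemma \ref{l:ext}, and if $r=1$ take any line bundle with a non-zero section. Put $Q=F^*\otimes L$, with the dual map $\delta:Q\to L$. Then $Q$ is semistable, and $\ker\delta$ is zero or semistable of slope at most $\mu$.

Let $\phi_b$ be the sum of the companion field and of $\delta$, viewed as a map to the first summand of $\cA\otimes L$. It exchanges $V$ and $W$, and the characteristic polynomial of $\phi_b^2|_V$ has coefficients $b_1,\dots,b_p$. At each point of $X$ this formula gives a section of $\chi$ through the value of $\phi_0$, so $\phi_0$ takes values in $\Nsm$. Rescaling the summands shows that the family is homogeneous.

At $b=0$ we have a chain, and a graded invariant subbundle consists of $Q_1\subset Q$ and a final segment of $\cA$. If $\delta(Q_1)=0$, each non-zero part has slope at most $\mu$. Otherwise the segment is all of $\cA$, and the quotient $Q/Q_1$ is zero or has slope at least $k/r\geq\mu$. So the chain is semistable.

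If $r\geq2$, then $\delta$ is surjective. So $\phi_0$ has Jordan type $(2p+1,1^{r-1})$ at every point, and it is everywhere regular.
\end{proof}

\begin{prop}\label{p:e6}
Every admissible type for the adjoint group of $\lie e_{6(-14)}$ has a regular sectional family.
\end{prop}

\begin{proof}
The group $H$ is connected, with derived group $\Spin(10)$. In Bourbaki's numbering $\zeta$ is the first fundamental coweight, whose products with coweights form the group $\frac13\Z$. So $\tau$ identifies $\pi_1(H)$ with $\frac23\Z$.

Removing the node $\alpha_5$ from the extended Dynkin diagram gives a $\theta$-stable subalgebra $\g_1=\su(2,4)\oplus\su(2)$. It has the same element $\zeta$ and the same root lengths as $\g$, and hence the same Toledo invariant. The corresponding connected subgroup $G_1$ has complexification $(\SL(6,\C)\times\SL(2,\C))/\mu_6$. It maps onto $\PU(2,4)$ with connected kernel $\SU(2)$, so every topological type for $\PU(2,4)$ lifts to $G_1$.

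The types for $\PU(2,4)$ with $\deg V=0$ have $\tau=-\frac23\deg W$. By Propositions \ref{p:su} and \ref{p:red}, using a flat bundle for the compact factor, $G_1$ has a regular sectional family for each $\tau\in\frac23\Z$ with $|\tau|\leq2\ell$.

Both $\g_1$ and $\g$ have restricted root system $BC_2$. They therefore share $\la$, $W$, a maximal split subalgebra and the map $\kappa$. So the two Hitchin bases coincide, and regular elements for $\g_1$ are regular for $\g$. By (M4), extending the structure group gives the required family.
\end{proof}

\subsection{All admissible types}

\begin{thm}\label{t:exist}
Let $G$ be a simple adjoint group and $\ell>0$. Every admissible type has a sectional family. It can be chosen regular unless $\g=\su(p,p+1)$.
\end{thm}

\begin{proof}
For compact $G$ take a flat bundle of the given type. For rigid $\g$ use Remark \ref{r:flat}. The three kinds of algebra in (A2) have connected adjoint groups and were treated above. We consider the remaining ones.

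\emph{Types that reduce to $H^0$.} Let $\Pi\subset\pi_1(H)$ be the kernel of $\psi_*$, or all of $\pi_1(H)$ if $G$ has no covariant. Since $\psi$ is surjective, (A1) allows us to choose the reduction with class in $\ell[x]+\Pi$. By Remark \ref{r:flat}, it suffices to find a connected semisimple $C_1\subset C$ whose fundamental group maps onto $\Pi$.

For $\lie e_{6(-26)}$, $\lie f_{4(-20)}$ and $\lie e_{7(-25)}$, the group $\Pi$ is the fundamental group of $[H^0,H^0]$. This derived group is $F_4$, $\Spin(9)$ or the simply connected $E_6$, so $\Pi=0$.

For $\su^*(2p)$, $\lsp(p,q)$ with $p<q$, and $\so^*(4p)$, we have $\Pi=\Z/2$. It is generated by the image of a path from $1$ to $-1$ in $\Sp(p)$, $\Sp(p)\times\Sp(q)$ and $\SU(2p)$ respectively. The Jordan types of $f$ are
\[
(p,p),\qquad(2p+1,2p+1,1^{2(q-p-1)}),\qquad(2p,2p).
\]
The connected centralisers of the triple in the matrix groups are $\SL(2,\C)$, $\SL(2,\C)\times\Sp(2(q-p-1),\C)$ and $\SL(2,\C)$. Each contains $-1$, so its image serves as $C_1$.

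For $\so(p,q)$, the group $\Pi$ is the image of $\pi_1(\SO(q))$. If $q\geq p+4$ take $C_1=\SO(q-p-1,\C)$. The algebras $\so(p,p+3)$ and $\lsp(p,p)$ are covered by Proposition \ref{p:chains} instead.

For $\lie e_{8(-24)}$ and $\lie e_{7(-5)}$, in the notation of Proposition \ref{p:cov}, $\Pi$ is the kernel of the action of $H_1$ on $\mathcal V$. It is trivial in the first case and has order two in the second. In the second case the maximal split subalgebra has type $F_4$. It commutes with an $\lsl(2,\C)$, and the $56$-dimensional representation of $E_7$ restricts to their sum as $(26,2)\oplus(1,4)$. The corresponding subgroup $C_1\subset C$ is therefore $\PSL(2,\C)$, and its fundamental group maps isomorphically to $\pi_1(\Int(\g^\C))$. So its image in $\pi_1(H)$ has order two. This image lies in $\Pi$, by Remark \ref{r:flat} and Lemma \ref{l:top}, and hence equals $\Pi$.

\emph{Types that do not reduce to $H^0$.} Among the algebras under consideration, $H$ is disconnected only for $\so^*(4p)$, $\lie e_{7(-25)}$, $\so(p,q)$ with $pq$ even, and $\lsp(p,p)$. It then has two components. For the first two, and for $\so(p,q)$ with $p$ even, $\psi$ is injective on components, so (A1) forces a reduction to $H^0$.

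In the two remaining cases let $0\neq w\in H^1(X,\Z/2)$ be the class of the double covering defined by $\E$. As $c$ varies in $H^1(X,\Z/2)$, the product $c\cup w$ takes both values. We realise the required types by flat $C$-bundles with finite monodromy, to which Remark \ref{r:flat} applies.

For $\so(p,q)$ with $p$ odd and $q$ even, we have $H\cong\SO(p)\times\OO(q)$ and $C\supset\OO(q-p-1,\C)$, where $q-p-1\geq2$. Condition (A1) fixes the $\SO(p)$-bundle. Take the $C$-bundle that is the sum of a trivial bundle and the flat orthogonal line bundles with classes $c$ and $c+w$. It has $w_1=w$ and $w_2=c\cup w$. This produces both $\OO(q)$-bundles with first Stiefel--Whitney class $w$.

For $\lsp(p,p)$ there are at most two types with a given $w$, because $\pi_1(H)=\Z/2$. The centraliser of the triple in $\Sp(4p,\C)$ is $\OO(2,\C)$. In the model of Proposition \ref{p:chains}, it contains $\exp(\pi iz)$ and a reflection that exchanges the lines $\C u_i$ and $\C w_{i+1}$. These two elements anticommute. Their images generate a subgroup $(\Z/2)^2$ of $C$, and the image of the reflection lies outside the identity component of $H^\C$. The flat bundle with monodromy $(c,w)$ has double covering $w$, and the obstruction to lifting it to $\Sp(4p,\C)$ is $c\cup w$. So both types occur.
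\end{proof}

\section{Topological type of the elements in the image of a section}\label{s:top}

A section of $h_L$ need not come from a family of Higgs bundles, since it may pass through points with many automorphisms. We get round this by restricting it to the cyclic part of the base and applying the covariant.

\subsection{The cyclic part of the Hitchin base}
Let $G$ be a simple adjoint group with a covariant, or let $G=G'=\PSL(2,\R)$ with the identity as covariant. Assume $\ell\geq g$. Put $\Lambda=L^m$ and $D=H^0(X,\Lambda)$. This space is the last summand of both $B_L(G)$ and $B_{L^n}(G')$. As $\deg\Lambda\geq2g$, the bundle $\Lambda$ has no base points and $\dim D\geq3$. Let $U\subset D$ be the open set of sections with at least one simple zero.

\begin{lm}\label{l:univ}
There is an algebraic family of $L^n$-twisted $G'$-Higgs bundles of type $\psi_*\E$, parametrised by $h_L^{-1}(U)\subset\cM_{L,\E}(G)$, whose members over $\omega\in U$ have invariants $\omega$.
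\end{lm}

\begin{proof}
Let $(E',\phi')$ be any $L^n$-twisted $G'$-Higgs bundle with invariants $\omega\in U$, and let $\gamma$ be an automorphism of it. At a simple zero of $\omega$ the Higgs field is nilpotent and, by the chain rule, is not a critical point of $\chi'_{a'}$. By Lemma \ref{l:lie}, $\gamma$ is unipotent there. The characteristic polynomial of $\Ad\,\gamma$ is constant on $X$, so $\gamma$ is unipotent everywhere. Where $\omega\neq0$ the Higgs field is cyclic, so $\gamma$ is semisimple, by the same lemma. Hence $\gamma=1$.

The stack of $G'$-Higgs bundles over $U$ is therefore an algebraic space. By \eqref{e:cov}, the assignment $(E,\phi)\mapsto(\psi_*E,\Psi(\phi))$ maps the stack of semistable $G$-Higgs bundles over $U$ to this space. By (M2) the map factors through $h_L^{-1}(U)$. Pull back the universal family.
\end{proof}

\begin{lm}\label{l:graph}
Let $\Omega\subset D$ be the complement of an algebraic subset of codimension at least two, or a ball centred at $0$. There is a continuous map $\sigma:X\to\Omega\cap U$ such that $\sigma(y)$ vanishes at $y$ for every $y\in X$, and which has the following property.
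\begin{enumerate}
\item[1.] Unless $g=2$ and $\Lambda\cong K^2$, the map $\sigma$ is null-homotopic.
\item[2.] In that exceptional case, the graph of $\sigma$ is homologous to $X\times\{\mathrm{point}\}$ in $X\times(\Omega\cap U)$.
\end{enumerate}
\end{lm}

\begin{proof}
Since $U$ is a cone, the case of a ball follows from the case $\Omega=D$ by radial rescaling. So let $\Omega$ be of the first kind.

1. Let $d=\deg\Lambda\geq2g$. A divisor in $|\Lambda|$ with no simple point has the form $\sum_{i=1}^kn_iy_i$, with distinct $y_i$ and $k\leq d/2$. For fixed $n_i$, the differential of $(y_i)\mapsto\cO(\sum n_iy_i)$ has kernel of dimension $h^0(\sum y_i)-1$. By the theorems of Clifford and Riemann--Roch, this is at most $\max(\lfloor d/4\rfloor,\,d/2-g)$. Unless $(g,d)=(2,4)$, that number is at most $d-g-2=\dim|\Lambda|-2$. If $(g,d)=(2,4)$, the kernel is non-zero only when $k=2$ and $y_1+y_2$ is canonical, which forces $\Lambda\cong K^2$.

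So $Z=D\setminus(\Omega\cap U)$ has codimension at least two. Consider the vector bundle
\[
Y=\{(y,\omega)\in X\times D:\omega(y)=0\}
\]
over $X$. We have $\dim Y=\dim D\geq3$, and the projection $Y\to D$ has finite fibres except over $0$, where the fibre is $X$. Hence the preimage of $Z$ has real codimension at least four in $Y$. A general smooth section of $Y$ avoids it, and this gives $\sigma$. The space $D\setminus Z$ is $2$-connected, so $\sigma$ is null-homotopic.

2. Let $\pi:X\to\PP^1$ be the hyperelliptic map. Then $D=\pi^*H^0(\PP^1,\cO(2))$, which we identify with the space of holomorphic vector fields on $\PP^1=S^2$. Let $D^*$ consist of those with two distinct zeros. The complement of $D^*\cap\Omega\cap U$ in $D^*$ has codimension at least two, because both zeros of a field in $D^*\setminus U$ are branch points. So these two spaces have the same second homology.

For $u\in S^2$, let $\sigma_0(u)\in D^*$ be the infinitesimal rotation about the oriented axis through $u$. It vanishes at $u$, and $\sigma_0(-u)=-\sigma_0(u)$. The antipodal map has degree $-1$, while multiplication by $-1$ on $D^*$ is homotopic to the identity. Hence $2[\sigma_0]=0$ in $H_2(D^*,\Z)$.

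As in part 1, a small perturbation that keeps the vanishing at $u$ makes $\sigma_0$ take values in $D^*\cap\Omega\cap U$. Put $\sigma=\sigma_0\circ\pi$. The graph of $\pi$ has class $[X]+2[\PP^1]$ in $X\times\PP^1$, and the assertion follows.
\end{proof}

\begin{prop}\label{p:nec}
Let $G$ be as above and $\ell\geq g$. If $g=2$ and $L^2\cong K^2$, assume that $G\neq\PGL(2,\R)$. Suppose that $h_L:\cM_{L,\E}(G)\to B_L(G)$ has a rational section, or a holomorphic section near $0$. Then the type induced by $\E$ for the adjoint group satisfies \textup{(A1)}.
\end{prop}

\begin{proof}
By (M3) and the valuative criterion, a rational section over a linear subspace of $B_L(G)$ is defined outside a subset of codimension two. It therefore restricts to a rational section over any hyperplane of that subspace. Descending along a flag of subspaces, we obtain a section over an open set $\Omega\subset D$ whose complement has codimension at least two. In the holomorphic case we simply restrict to a ball $\Omega\subset D$.

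Pulling back the family of Lemma \ref{l:univ} gives a holomorphic family $(\mathcal E,\Phi)$ on $X\times(\Omega\cap U)$ with
\[
\chi'(\Phi(y,\omega))=(0,\dots,0,\omega(y)).
\]
The derivative of $\omega(y)$ with respect to $\omega$ never vanishes, because $\Lambda$ has no base points. So $\Phi(y,\omega)$ is never a critical point of $\chi'_{a'}$, even when $y$ is a multiple zero of $\omega$.

Now restrict $(\mathcal E,\Phi)$ to the graph of the map $\sigma$ of Lemma \ref{l:graph}. There the Higgs field is everywhere nilpotent. By Lemma \ref{l:top}, applied to $G'$ and $L^n$, the restricted bundle induces the type $\E'_0(L^n)$ for the adjoint group.

It remains to see that the restricted bundle is isomorphic to $\psi_*\E$. This is clear if $\sigma$ is null-homotopic. In the exceptional case $m\ell=4$, so $m=\ell=2$ and $n=1$. Then $G=G'$ is $\PSL(2,\R)$ or $\PSL(2,\C)$, and $H$ is connected. The type of a bundle over a surface is then the value of a characteristic class with coefficients in $\pi_1(H)$, so part 2 of Lemma \ref{l:graph} suffices.
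\end{proof}

\subsection{Proof of the Main Theorem}
Condition 5 says that each $\E_j$ is admissible. Let $\ell>0$. If 5 holds, then $\E$ has a sectional family, by Theorem \ref{t:exist} and Proposition \ref{p:red}. This gives 1, 4 and the assertion on regularity. If 4 holds, each $\E_j$ satisfies (A1) by Lemma \ref{l:top}. It satisfies (A2) by Proposition \ref{p:red} and the Milnor--Wood inequality. So 4 implies 5. Clearly 1 implies 2 and 3.

Finally, let $\ell\geq g$ and assume 2 or 3. The moduli space is non-empty, so (A2) holds as before. Fix $j$ such that $G_j$ has a covariant. If $g=2$, $L^2\cong K^2$ and $\g_j=\lsl(2,\R)$, replace $G_j$ by $\PSL(2,\R)$, as the hypothesis allows. Proposition \ref{p:red} and (M2) give a morphism $\cM_{L,\E}(G)\to\cM_{L,\E_j}(G_j)$ over the projection $B_L(G)\to B_L(G_j)$.

Restrict the given section to a general translate of $B_L(G_j)$ in case 2, or to $B_L(G_j)$ itself in case 3, and compose with this morphism. The result is a section of the same kind for $G_j$. Proposition \ref{p:nec} gives (A1), so 5 holds. \qed

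\subsection{Examples and sharpness}

\begin{ex}
Let $\ell\geq g$ be odd. The groups $\SU^*(2p)$, $\Sp(p,q)$ and $\SO^*(4p)$ have sections; for the last one take $\tau=p\ell$. The groups $\SL(2p,\R)$, $\Sp(2p,\R)$ and $\SU(p,p)$ have no rational section in any topological type. Indeed, $\exp(2\pi i\ell x)=-1$ in their standard representations, so $\E_0$ does not lift to them.

For any $\ell\geq g$, the connected $k$-fold covering of $\PSL(2,\R)$ has a section if and only if $k$ divides $\ell$. So for non-linear groups a square root of $L$ is not always enough. The homomorphism $\SL(2,\R)\to G$ used in \cite[\S6.1]{GPR} need not exist for such groups.
\end{ex}

For the remaining examples, write a $\PSL(2,\R)$-Higgs bundle as a line bundle $F$ with sections $\beta\in H^0(FL)$ and $\gamma\in H^0(F^{-1}L)$, so that $h_L=\beta\gamma$. The admissible types are $\deg F=\pm\ell$. For $\alpha=cx$, semistability means that $\deg F\geq c$ if $\beta=0$, and that $\deg F\leq c$ if $\gamma=0$.

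\begin{ex}[The bound on the degree]
Choose distinct points $y,y'$ and a line bundle $L$ with $L^2\cong K(y-y')$, so that $\ell=g-1$. By Riemann--Roch every section $\omega$ of $L^2$ vanishes at $y$. Let $\gamma$ be the canonical section of $\cO(y)$. Then $\omega\mapsto(L(-y),\omega/\gamma,\gamma)$ is a section of $h_L$ with $\deg F=\ell-1$, which is not admissible. So the bound $\ell\geq g$ is sharp on every curve.
\end{ex}

\begin{ex}[The exception in genus two]
Let $g=2$, $L=K$ and $G=\PGL(2,\R)$. Every pair $(\beta,\gamma)\in H^0(K)^{\oplus2}$ is a semistable Higgs field on the trivial $\OO(2,\C)$-bundle. The product $\beta\gamma$ identifies the affine quotient of $H^0(K)^{\oplus2}$ by $\OO(2,\C)$ with $\mathrm{Sym}^2H^0(K)=H^0(K^2)$. The map from this quotient to the moduli space is thus a section of $h_K$. Its type is trivial, which is not admissible.
\end{ex}

\begin{ex}[Other parameters]
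Let $G=\PSL(2,\R)$, $\deg F=\ell\geq g$, and $\alpha=cx$ with $c>\ell$. Then $\omega\mapsto(L,\omega,1)$ is a section of $h_L$ away from $0$. Semistability forces $\beta\neq0$, so the divisor of $\beta$ is a continuous function on the moduli space. Over $\omega\neq0$ it equals the divisor of $\omega$, which has no limit as $\omega\to0$. So for this parameter there is a rational section but no section.
\end{ex}

\end{document}
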